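\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\cE{\mathcal E}
\def\cD{\mathcal D}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\vs{\varsigma}
\def\trel{t_{\rm rel}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf Singular Dissipative Equations on Hilbert Spaces: a Kannan--Lov\'asz--Simonovits Inequality without Reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the relaxation time of a singular dissipative stochastic equation is determined by its linear observables, with dimension-free constants and without assuming reversibility. For reaction--diffusion--advection equations with an arbitrary maximal monotone scalar nonlinearity and correlated nondegenerate noise, and for a class of non-gradient systems, the Poincar\'e constant of the invariant measure is comparable to the operator norm of its covariance. This is the Kannan--Lov\'asz--Simonovits inequality for non-equilibrium stationary states. In one space dimension the relaxation time is also comparable to the square of the largest one-point variance. For an arbitrary $m$-dissipative drift and white noise, exponential relaxation of the linear observables implies a spectral gap of the same order.
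\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}: 60H15, 35R15, 47D07, 60E15.

\section{Introduction, framework and main results}

Da Prato, R\"ockner and Wang \cite{DRW} proved Wang's Harnack inequality \cite{W97} for the singular dissipative equations of \cite{DR}, and derived from it smoothing properties and uniqueness of the equilibrium. Here we determine the time such an equation needs to reach equilibrium. The constant in the Harnack inequality, like the known Poincar\'e inequality for these systems \cite{DDG}, sees only the worst-case dissipativity of the drift. A discontinuous reaction term or a reflecting wall contributes nothing to this quantity, even when it is the cause of all the mixing.

We study the equation
\begin{equation}\label{e1.1}
dX(t)=(AX(t)+F(X(t)))dt+\sigma dW(t)
\end{equation}
on a real separable Hilbert space $H$, where $W$ is a two-sided cylindrical Brownian motion. Our hypotheses are the following.\medskip

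\noindent (H1) $A$ generates a $C_0$-semigroup $T_t$, and $\<Ax,x\>\le-a|x|^2$ on $D(A)$ for some $a>0$. There is an increasing sequence of finite dimensional $A$-invariant subspaces $H_n\subset D(A)$ with dense union.\medskip

\noindent (H2) $\int_0^\infty\|T_t\|_{HS}^2dt<\infty$, and $\sigma$ is self-adjoint with $I\le\sigma\le\vs I$.\medskip

\noindent (H3) $F:D(F)\subset H\to2^H$ is $m$-dissipative.\medskip

The Yosida approximations $F_\alpha=\alpha^{-1}((I-\alpha F)^{-1}-I)$ are Lipschitz and dissipative. So \eqref{e1.1} with $F_\alpha$ in place of $F$ has mild solutions $X_\alpha(t,x)$ and a unique stationary solution $X_\alpha(t)$, $t\in\R$. To give \eqref{e1.1} a meaning we assume:\medskip

\noindent (H4) Along some sequence $\alpha\to0$, $X_\alpha(0)$ converges in $L^2(\Omega;H)$.\medskip

Let $\mu$ be the law of the limit and $H_0:={\rm supp}\,\mu$. We shall see that $X_\alpha(t,x)$ then converges for every $x\in H_0$. This defines the transition semigroup $p_t$ of \eqref{e1.1}, for which $\mu$ is invariant.

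\begin{Remark}\em
(i) The number $a$ is used only qualitatively. No constant in our results depends on it. The lower bound on $\sigma$ is a normalization, obtained by rescaling $X$, so $\vs$ is the condition number of $\sigma$.

(ii) The subspaces $H_n$ are those of \cite[(H5)(ii)]{DRW}. Hypothesis (H4) follows from the moment condition of the existence theorem \cite[Theorem 5.2]{DRW}; see Section 5.
\end{Remark}

Put $\ell_u:=\<u,\cdot\>$. We compare three numbers. The first is
$$
\|\Cov\mu\|:=\sup_{|u|\le1}\Var_\mu(\ell_u).
$$
The Poincar\'e constant $C_P(\mu)$ and the relaxation time $\trel$ are the least constants such that
$$
\Var_\mu(g)\le C_P(\mu)\int_H|Dg|^2d\mu,\qquad \Var_\mu(p_tg)\le e^{-t/\trel}\Var_\mu(g),
$$
for all $g\in C_b^1(H)$ and $t\ge0$. Testing with linear functions gives
\begin{equation}\label{e1.2}
\|\Cov\mu\|\le C_P(\mu),\qquad \|\Cov\mu\|\le\vs^2\trel .
\end{equation}

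Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that for log-concave measures the first inequality can be reversed up to a universal factor. This was recently proved by Bizeul, Klartag and Lehec \cite{BKL}, Song and Zhang \cite{SZ}, and Balasubramanian and Kasiviswanathan \cite{BK}; a short proof is given in \cite{M}. Their theorem answers our question when $A$ is self-adjoint, $-F$ is a subdifferential and $\sigma=I$, because $\mu$ is then a log-concave Gibbs measure. A transport term, a correlated noise or a non-gradient reaction destroys the Gibbs form in general. Log-concavity, on which these proofs rest, is then not available. For non-reversible equations one has the bound $C_P(\mu)\le\vs^2/(2a)$ (cf. \cite{DDG}), and bounds under superlinear dissipativity \cite{W13} or at high temperature \cite{Mo}. We know of no earlier bound in terms of the covariance.

For our main theorem we require \eqref{e1.1} to be of reaction--diffusion type.\medskip

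\noindent (H5) (i) $H=L^2(\mathcal O,\nu;\R^N)$ for a finite measure $\nu$. The semigroup $T_t$ acts on each component by one and the same positivity preserving semigroup, which satisfies $T_t1\le1$ and $T_t^*1\le1$.

(ii) $F$ is the Nemytskii operator of an $m$-dissipative map $f:D(f)\subset\R^N\to2^{\R^N}$, and for some $\delta\in(0,1]$
\begin{equation}\label{e1.3}
\<u-v,y-z\>\le-\delta|u-v|\,|y-z|,\qquad u\in f(y),\ v\in f(z).
\end{equation}

Condition \eqref{e1.3} says that $-f$ is $\delta$-monotone in the sense of \cite{Ko}. For $N=1$ it is no restriction: every $m$-dissipative graph satisfies it with $\delta=1$.

\begin{Theorem}\label{tA}
Assume (H1)--(H5). There is a constant $C$, depending only on $\delta$ and $\vs$, such that
\begin{equation}\label{e1.4}
C_P(\mu)\le C\|\Cov\mu\|,\qquad \trel\le C\|\Cov\mu\|.
\end{equation}
\end{Theorem}

By \eqref{e1.2} both bounds are optimal up to the constant, for each single equation. The constant does not depend on the domain, on $A$, on $N$, or on the growth or regularity of $f$.

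Without (H5), linear observables still determine the relaxation time if their time dependence is taken into account.

\begin{Theorem}\label{tB}
Assume (H1)--(H4) and $\sigma=I$. Let $\tau>0$ be such that
\begin{equation}\label{e1.5}
\Var_\mu(p_t\ell_u)\le\tau e^{-t/\tau}|u|^2,\qquad t\ge0,\ u\in H.
\end{equation}
Then $C_P(\mu)\le312\,\tau$ and $\trel\le312\,\tau$.
\end{Theorem}

Conversely, \eqref{e1.5} holds with $\tau=\trel$, by \eqref{e1.2}. In the next two results we assume (H1)--(H5), and $C$ depends only on $\delta$ and $\vs$.

\begin{Corollary}\label{c1}
Let $A$ be the Dirichlet Laplacian on a bounded interval of any length. Let
$$
V:=\sup\{\Var_\mu(\ell_u):\ u\in H,\ \|u\|_{L^1}\le1\}
$$
be the largest one-point variance of the stationary field. Then $\|\Cov\mu\|$, $C_P(\mu)$ and $\trel$ all lie between $V^2/C$ and $CV^2$.
\end{Corollary}

The Harnack inequality turns \eqref{e1.4} into a bound for every starting point.

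\begin{Corollary}\label{c2}
For all $x\in H_0$, $t>0$ and Borel $g$ with $|g|\le1$,
$$
|p_{2t}g(x)-\mu(g)|\le\exp\Big[\frac1{2t}\int_H|x-y|^2\mu(dy)-\frac t{C\|\Cov\mu\|}\Big].
$$
\end{Corollary}

\begin{Remark}\em
(i) We do not know whether \eqref{e1.4} holds for every $m$-dissipative drift. Theorem \ref{tA} neither uses nor contains the theorem for log-concave measures.

(ii) The proof follows a test function composed with the stochastic flow. Its Dirichlet energy can only decrease, and its variance is lost only through the mean of its gradient. This bookkeeping is a dynamic version of the iteration of Song and Zhang \cite{SZ} (see also \cite[Section 3]{BKL}), with the chaos expansion of Veretennikov and Krylov \cite{VK} in place of repeated Poisson equations. In \cite{SZ,BKL} the loss is estimated by means of polynomials of all degrees and stochastic localization. Our new ingredient is Lemma \ref{l3.3}, which bounds the loss by the energy that the drift dissipates. It acts alternately on the two indices of a Hessian.
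\end{Remark}

Section 2 reduces the problem to smooth equations in finite dimensions. These are treated in Section 3, which is the core of the paper. The theorems and corollaries are deduced in Section 4. In Section 5 we verify (H4) and give examples.

\section{Reduction to regular equations}

We call an equation
\begin{equation}\label{e2.1}
dY=b(Y)dt+\sigma dW
\end{equation}
on a Euclidean space {\em regular} if $b$ is smooth, its derivatives of all orders $\ge1$ are bounded, $\<Db(x)v,v\>\le-a|v|^2$, and $I\le\sigma\le\vs I$. Let $\varphi_{s,t}$ be its flow and $\varphi_t:=\varphi_{0,t}$. The Jacobians $D\varphi_{s,t}(x)$ have norm at most $e^{-a(t-s)}$. We say that the equation has {\em property} $(R_\kappa)$, $\kappa\ge1$, if there is a deterministic continuous semigroup of linear contractions $U_t$ such that, for all $s\le t$, $x$, $v$ and with $J=D\varphi_{s,t}(x)$,
\begin{align}
|(J-U_{t-s})^*v|^2&\le\kappa\,(|v|^2-|J^*v|^2),\label{R1}\\
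|v-U_{t-s}J^*v|^2&\le\kappa\,(|v|^2-|J^*v|^2).\label{R2}
\end{align}
Thus a vector that loses little length moves almost as under the linear flow.

\begin{Proposition}\label{p2.1}
Assume (H1)--(H4). There are regular equations on spaces $H_{n_k}$, $n_k\to\infty$, with semigroups $P^k_t$ and invariant measures $\mu_k$, having the following properties. Here $\pi^k$ is the orthogonal projection onto $H_{n_k}$.

(i) $\mu_k\to\mu$ weakly, with convergence of second moments. Moreover, $\Var_{\mu_k}(P_t^kg)\to\Var_\mu(p_tg)$ uniformly in $t\ge0$ and in $1$-Lipschitz $g$, and $P_t^kg(\pi^kx)\to p_tg(x)$ for such $g$ and all $x\in H_0$.

(ii) Under (H5), they satisfy $(R_\kappa)$ with $\kappa=\kappa(\delta)$. Furthermore, there are numbers $\gamma_k\to0$ such that each Jacobian $J_t=D\varphi_t(x)$ has a companion $\hat J_t\in L(H)$ with
\begin{equation}\label{e2.4}
\|J_t-\hat J_t|_{H_{n_k}}\|\le\gamma_k,\quad \|\hat J_t(I-\pi^k)\|\le\|T_t(I-\pi^k)\|+\gamma_k,\quad [\hat J_tv]\le T_t[v],
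\end{equation}
where $[v]$ denotes the pointwise Euclidean length of $v\in H$.
\end{Proposition}

\noindent{\bf Proof}. (i) By a time shift, $X_\alpha(t)$ converges in $L^2$ to some $X(t)$, uniformly in $t$. The functions $x\mapsto\|X_\alpha(t,x)-X_\beta(t,x)\|_{L^2(\Omega)}$ are $2$-Lipschitz. They tend to zero in $L^2(\mu)$, since $X(0)$ is independent of the future noise. Hence they tend to zero at each point of $H_0$. This defines $p_t$, and $p_tg(X(0))=\E[g(X(t))|\mathcal F_0]$, where $\mathcal F_0$ is generated by the noise up to time $0$.

Fix $\alpha$ and let $\pi_n$ be the projection onto $H_n$. By mollification choose a smooth dissipative $F_{\alpha,n}:H_n\to H_n$, with bounded derivatives, within uniform distance $1/n$ of $\pi_nF_\alpha$. The equation
$$
dY=(AY+F_{\alpha,n}(Y))dt+\pi_n\sigma dW
$$
is regular, with diffusion matrix $(\pi_n\sigma^2\pi_n)^{1/2}$. Since $H_n$ is $T_t$-invariant and $\int_0^\infty\|T_t(I-\pi_n)\sigma\|_{HS}^2dt\to0$, Gronwall's lemma shows that its solution starting at $0$ converges in $L^2$ to $X_\alpha(t,0)$. Its stationary solution is bounded in $L^2$ uniformly in $n$, as one sees by subtracting the stationary Ornstein--Uhlenbeck process and using dissipativity. All these equations contract at rate $a$, so the stationary solutions converge in $L^2$ as well.

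A diagonal choice gives stationary solutions $Y_k$ with $Y_k(t)\to X(t)$ in $L^2$, uniformly in $t$. Conditioning on $\mathcal F_0$, we get $P_t^kg(Y_k(0))\to p_tg(X(0))$ in $L^2$, uniformly in $t$ and in $1$-Lipschitz $g$. As $P^k_tg$ and $p_tg$ are $1$-Lipschitz, (i) follows.\medskip

(ii) Fix $\alpha$ and put $L:=1/\alpha$, $\delta_0:=\delta^3/18$.

{\em Step 1.} Let $\mathcal C$ be the set of $N\times N$ matrices $S$ with $\<S\xi,\xi\>\ge\delta_0\|S\|\,|\xi|^2$ for all $\xi$. It is a closed convex cone, stable under transposition. The Yosida approximation $f_\alpha$ inherits \eqref{e1.3}, by the triangle inequality. So $S=-Df_\alpha(y)$, where it exists, satisfies $\<S\xi,\xi\>\ge\delta|S\xi|\,|\xi|$. Given a unit vector $\xi$, choose a unit vector $\zeta$ with $|S\zeta|=\|S\|$ and $\<S\zeta,\xi\>\le0$. Applying the inequality to $\xi+t\zeta$ with $t=\delta/4$ gives
$$
\delta(1-t)(t\|S\|-|S\xi|)\le(1+t)|S\xi|+t^2\|S\|.
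$$
Hence $|S\xi|\ge\delta^2\|S\|/18$, and $S\in\mathcal C$. We construct $F_{\alpha,n}$ by mollifying first $f_\alpha$ on $\R^N$ and then the projected Nemytskii operator on $H_n$. Then $DF_{\alpha,n}(x)=-\pi_nS(x)$, where $S(x)$ is multiplication by a $\mathcal C$-valued function bounded by $L$, and is strongly continuous in $x$.

{\em Step 2.} Let $S_t$ be these operators along a trajectory. Let $\hat J_{s,t}$ be the propagator of $A-S_t$ in $H$, and $\hat J_t:=\hat J_{0,t}$. We claim that $[\hat J_tv]\le T_t[v]$ and
\begin{equation}\label{e2.5}
|(T_t-\hat J_t)v|^2\le\delta_0^{-2}(|v|^2-|\hat J_tv|^2).
\end{equation}
By Trotter's formula it suffices to prove this with $\hat J_t$ replaced by a product $\Pi=M_mT_h\cdots M_1T_h$, where $mh=t$ and $M_i=e^{-hS_{t_i}}$. Put $m_i:=\exp(-h\delta_0\|S_{t_i}\|)$, with pointwise matrix norms. Then, pointwise, $\|M_i\|\le m_i$ and $\|I-M_i\|\le\delta_0^{-1}(1-m_i)$. The scalar operator $j:=m_mT_h\cdots m_1T_h$ satisfies $0\le j\le T_t$, and telescoping gives
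$$
[\Pi v]\le j[v],\qquad [(T_t-\Pi)v]\le\delta_0^{-1}(T_t-j)[v].
$$
A positive operator $B$ with $B1\le1$ satisfies $(Bw)^2\le B(w^2)$. For bounded $w=[v]$ we therefore have $(jw)^2+((T_t-j)w)^2\le T_t(w^2)$. Integrating and using $T_t^*1\le1$ proves the claim. The adjoint $\hat J_t^*$ is a propagator of the same kind, so \eqref{e2.5} also holds for the adjoints.

{\em Step 3.} Take $U_t:=T_t|_{H_n}$. By Duhamel's formula,
$$
J_t-\hat J_t|_{H_n}=\int_0^t\hat J_{s,t}(I-\pi_n)S_sJ_s\,ds,\qquad
\hat J_{s,t}=T_{t-s}-\int_s^t\hat J_{r,t}S_rT_{r-s}\,dr .
$$
So the first two bounds in \eqref{e2.4} hold with
$$
\gamma:=L(1+L/a)\int_0^\infty\|T_r(I-\pi_n)\|dr .
$$
This tends to $0$ as $n\to\infty$, because $T_r$ is compact for $r>0$. Choose $t_0>0$ such that $L^2t^2\le1-e^{-2at}$ on $[0,t_0]$, and take $n$ so large that $2\gamma\le1-e^{-2at_0}$. Note that $|v|^2-|J_tv|^2\ge(1-e^{-2at})|v|^2$. Using $\|J_t-U_t\|\le Lt$ for $t\le t_0$, and \eqref{e2.5} for $t\ge t_0$, we obtain
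$$
|(J_t-U_t)v|\le3\delta_0^{-1}(|v|^2-|J_tv|^2)^{1/2},\qquad v\in H_n .
$$
The same argument applies to the adjoints and gives \eqref{R1}. Finally, since $0\le J_tJ_t^*\le I$,
$$
|v-U_tJ_t^*v|\le|v-J_tJ_t^*v|+|(J_t-U_t)J_t^*v|\le(1+3\delta_0^{-1})(|v|^2-|J_t^*v|^2)^{1/2}.
$$
So $(R_\kappa)$ holds with $\kappa=16\delta_0^{-2}$. It remains to take $n_k$ large enough in the diagonal choice. $\Box$

\section{The regular case}

Throughout this section \eqref{e2.1} is a regular equation on $\R^n$, with semigroup $P_t$, generator $\mathcal L$, invariant measure $\mu$ and stationary solution $Y_t$. Test functions are smooth with bounded derivatives of all orders $\ge1$. Since the noise is additive, the spatial derivatives of $\varphi_t$ have deterministic bounds. This justifies the differentiations below.

For matrices, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ the operator norm. We write $\|\cdot\|_2$ for the $L^2(\mu)$-norm and $\mu(\cdot)$ for the integral in $x$. For a test function $v$ with values in $\R^n$, $Dv$ is the matrix whose columns are the gradients of the components. Thus $D(g\circ\varphi_t)=J_t^*Dg(\varphi_t)$ for scalar and vector-valued $g$ alike, where $J_t$ is the usual Jacobian. Put
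$$
\lambda:=1/C_P(\mu),\qquad\cE(g):=\|Dg\|_2^2,\qquad\cD_t(g):=\cE(g)-\E\,\cE(g\circ\varphi_t).
$$
Differentiating the Jacobian with respect to the initial time gives
\begin{equation}\label{e3.1}
\cD_t(g)=\int_0^t\E\,d(g\circ\varphi_s)\,ds,\qquad d(g):=-2\mu(\<Db\,Dg,Dg\>)\ge2a\,\cE(g).
\end{equation}
We also have $\frac d{dt}\Var_\mu(P_tg)=-\|\sigma DP_tg\|_2^2$, and $\cE(P_tg)$ is nonincreasing in $t$. Hence $C_P(\mu)\le\vs^2/(2a)$ and
\begin{equation}\label{e3.2}
t\,\cE(P_tg)\le\int_0^\infty\cE(P_sg)ds\le\Var_\mu(g),\qquad\Var_\mu(P_tg)\le e^{-\lambda t}\Var_\mu(g).
\end{equation}

The starting point of both proofs is the identity
\begin{equation}\label{e3.3}
\E\Var_\mu(g\circ\varphi_t)=\Var_\mu(g)-\int_0^t\E\big|\sigma\,\mu\big(D(g\circ\varphi_s)\big)\big|^2ds .
\end{equation}
To see it, note that $w_t(x,y):=\E[g(\varphi_t(x))g(\varphi_t(y))]$ solves
$$
\partial_tw=\Big(\mathcal L_x+\mathcal L_y+\sum_{i,j}(\sigma^2)_{ij}\partial_{x_i}\partial_{y_j}\Big)w .
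$$
Integrate against $\mu\otimes\mu$. The first two terms vanish by invariance, and $\E\mu((g\circ\varphi_t)^2)=\mu(g^2)$. This gives \eqref{e3.3}. Its left side tends to $0$ as $t\to\infty$, because $\varphi_t$ is $e^{-at}$-Lipschitz.

Define the mean response $R_t:=\mu(\E J_t)$, and for $\theta>0$ let
$$
\eps(\theta)^2:=\frac2\theta\int_0^\theta\|R_t\|\,dt .
$$
The main result of this section says that the mean response cannot become small long before the relaxation time.

\begin{Proposition}\label{p3.1}
Assume $(R_\kappa)$ and let $\eta:=1/(8\kappa\vs^2)$. There is $\eps_0>0$, depending only on $\kappa$ and $\vs$, such that $\eps(\eta\,C_P(\mu))\ge\eps_0$.
\end{Proposition}

For the proof we fix $\theta:=\eta/\lambda$ and $\eps:=\eps(\theta)$, and we may assume $\eps^2\le1/2$. The formula
$$
Q_tw:=\E[J_t^*w(\varphi_t)]
$$
defines a $C_0$-semigroup of contractions on $L^2(\mu;\R^n)$, with $DP_tg=Q_tDg$. On a constant field $u$ its adjoint is $Q_t^*u=\Gamma_tu$, where
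$$
\Gamma_t(x):=\E\big[D\varphi_{-t,0}(Y_{-t})\,\big|\,Y_0=x\big],\qquad\mu(\Gamma_t)=R_t .
$$
We use the matrix fields and numbers
$$
G_k:=\frac1\theta\int_0^\theta\Gamma_{k\theta+s}U_s^*\,ds,\qquad\eps_k:=\eps\,e^{-\eta k/8},\qquad k\ge0 .
$$

\begin{Lemma}\label{l3.2}
$\|G_ku\|_2\le\eps_k|u|$ for all $u\in\R^n$ and $k\ge0$.
\end{Lemma}

\noindent{\bf Proof}. For continuous $z:[0,\theta]\to\R^n$ let $y(r):=\int_0^rQ_{r-s}^*z(s)ds$. The energy inequality for contraction semigroups and Young's inequality give
$$
\|y(\theta)\|_2^2\le2\int_0^\theta\!\!\int_0^r\<R_{r-s}z(s),z(r)\>\,ds\,dr\le\theta\eps^2\int_0^\theta|z|^2ds .
$$
The choice $z(s)=\theta^{-1}U_{\theta-s}^*u$ proves the case $k=0$. By duality,
$$
\int_0^\theta|\mu(Q_sw)|^2ds\le\theta\eps^2\|w\|_2^2 .
$$
For smooth $w$ we have $\partial_sQ_sw=(\mathcal L+Db^*)Q_sw$. By dissipativity and the Poincar\'e inequality,
$$
\frac d{ds}\|Q_sw\|_2^2\le-\cE(Q_sw)\le-\lambda\big(\|Q_sw\|_2^2-|\mu(Q_sw)|^2\big).
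$$
Integration over $[0,\theta]$ yields $(1+\eta)\|Q_\theta w\|_2^2\le(1+\eta\eps^2)\|w\|_2^2$. So $Q_\theta$ has norm at most $e^{-\eta/8}$. Since $G_ku=Q_{k\theta}^*G_0u$, the lemma follows. $\Box$

\begin{Lemma}\label{l3.3}
Let $v=Dh$ be the gradient of a scalar test function, let $0\le r\le\theta$, and put $Z:=D(v\circ\varphi_r)$. Then for every $j\ge0$
\begin{equation}\label{e3.4}
\big(\E|\mu(G_j^*Z)|^2\big)^{1/2}\le12\sqrt\kappa\,\sum_{k\ge j}\eps_k\,\cD_{(k+3)\theta}(v)^{1/2}.
\end{equation}
\end{Lemma}

Lemma \ref{l3.2} alone would give the bound $\eps_j\cE(v)^{1/2}$. The point of \eqref{e3.4} is that it contains only the dissipated energy, which can be summed over an arbitrarily long time.\medskip

\noindent{\bf Proof}. For a random matrix field $B$ write $\|B\|_*:=(\E\|B\|_2^2)^{1/2}$. Put
$$
K_k:=G_kU_{k\theta}^*,\qquad\tilde K_k:=U_rG_kU_{k\theta+r}^*,\qquad\rho_k:=2\big(\kappa\,\cD_{(k+2)\theta}(v)\big)^{1/2}.
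$$
We first show that
\begin{equation}\label{e3.5}
\|Z-K_k^*Z\|_*\le\rho_k,\quad\ \|Z-Z\tilde K_k\|_*\le\rho_k,\quad\ \|G_k^*Z-U_{k\theta}^*Z\|_*\le\rho_k .
\end{equation}
Let $s\in[0,\theta]$ and $t:=k\theta+s$. Set
$$
J:=D\varphi_{0,r}(Y_0),\qquad J':=D\varphi_{-t,0}(Y_{-t}),\qquad M:=D^2h(Y_r).
$$
Then $Z=J^*M$ at $x=Y_0$, and $JJ'$ is the Jacobian over $[-t,r]$. The variable $\Delta:=|M|^2-|(JJ')^*M|^2$ has mean $\cD_{r+t}(v)\le\cD_{(k+2)\theta}(v)$. It dominates the loss of squared norm over each subinterval of $[-t,r]$. By \eqref{R2}, applied to each column,
$$
|Z-U_tJ'^*Z|\le\sqrt{\kappa\Delta}.
$$
Since $M$ is symmetric, $Z^*=MJ$. So by \eqref{R2} and \eqref{R1},
\begin{align*}
|Z^*-U_{r+t}J'^*U_r^*Z^*|&\le|M-U_{r+t}J'^*U_r^*M|\\
&\le|M-U_{r+t}(JJ')^*M|+|(J-U_r)^*M|\le2\sqrt{\kappa\Delta}.
\end{align*}
Finally write $J'=J_1J_2$, where $J_1$ is the Jacobian over $[-k\theta,0]$. Then
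$$
|U_sJ'^*Z-U_{k\theta}^*Z|\le|(U_sJ_2^*-I)J_1^*Z|+|(J_1-U_{k\theta})^*Z|\le2\sqrt{\kappa\Delta}.
$$
Now condition on $Y_0$ and the noise after time $0$. This leaves $Z$ unchanged and replaces $J'$ by $\Gamma_t(Y_0)$. Averaging over $s$ and using Jensen's inequality, we obtain the three bounds in \eqref{e3.5}.

By Lemma \ref{l3.2}, if $K$ is any of $G_k,K_k,\tilde K_k$, then for every matrix field $B$
\begin{equation}\label{e3.6}
|\mu(K^*B)|\le\eps_k\|B\|_2,\qquad|\mu(BK)|\le\eps_k\|B\|_2 .
\end{equation}
Let $m_k:=\mu(K_k^*Z)$ and $\tilde m_k:=\mu(Z\tilde K_k)$. Comparing both $m_k$ and $\tilde m_l$ with $\mu(K_k^*Z\tilde K_l)$, we get from \eqref{e3.5} and \eqref{e3.6}
$$
\|m_k-\tilde m_l\|_*\le\eps_k\rho_l+\eps_l\rho_k .
$$
Taking $l=k$ and $l=k+1$ gives $\|\tilde m_k-\tilde m_{k+1}\|_*\le4\eps_k\rho_{k+1}$. Since $\tilde m_k\to0$ by \eqref{e3.6}, it follows that $\|\tilde m_j\|_*\le4\sum_{k\ge j}\eps_k\rho_{k+1}$. Lastly,
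$$
\mu(G_j^*Z)=\mu\big(G_j^*(Z-Z\tilde K_j)\big)+\mu\big((G_j^*Z-U_{j\theta}^*Z)\tilde K_j\big)+U_{j\theta}^*\tilde m_j ,
$$
and each of the first two terms has norm at most $\eps_j\rho_j$. This proves \eqref{e3.4}. $\Box$\medskip

\noindent{\bf Proof of Proposition \ref{p3.1}}. Choose a test function $g$ with $\Var_\mu(g)=1$ and $\cE(g)\le2\lambda$. Put $g_t:=g\circ\varphi_t$ and $e(t):=\E\,\cE(g_t)$. The function $e$ is nonincreasing, and $\E\,\cD_T(g_t)=e(t)-e(t+T)$ by the flow property. Therefore
\begin{equation}\label{e3.7}
\int_0^\infty\E\,\cD_T(g_t)\,dt\le2\lambda T .
\end{equation}
As in the first bound of \eqref{e3.5}, \eqref{R2} gives $\|Dh-G_0^*Dh\|_2^2\le\kappa\cD_\theta(h)$ for every test function $h$. So by \eqref{e3.3} and \eqref{e3.7},
\begin{equation}\label{e3.8}
1\le\vs^2\int_0^\infty\E|\mu(Dg_t)|^2dt\le4\kappa\vs^2\eta+2\vs^2\int_0^\infty\E|\mu(G_0^*Dg_t)|^2dt .
\end{equation}
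The first term on the right equals $1/2$. We show that the last integral is at most a constant times $\eps^2$.

Fix $t$. For each $j\ge0$ with $j\theta<t$ put
$$
s_j:=\min((j+1)\theta,t),\qquad h_j:=g\circ\varphi_{s_j,t},\qquad v_{j,r}:=DP_{s_j-r}h_j\quad(r\le s_j).
$$
Conditionally on the noise after $s_j$, the function $h_j$ is deterministic. It\^o's formula gives, for $s\le s_j$,
\begin{equation}\label{e3.9}
h_j\circ\varphi_{s,s_j}=P_{s_j-s}h_j+\int_s^{s_j}\<v_{j,r}\circ\varphi_{s,r},\sigma dW_r\>.
\end{equation}
Let $I_j$ be the stochastic integral for $s=j\theta$. Then $P_{j\theta}I_j$ is the conditional expectation of $g_t$ given the noise after $j\theta$, minus that given the noise after $s_j$. Hence
$$
g_t=P_tg+\sum_jP_{j\theta}I_j ,
$$
and the terms are orthogonal in $L^2(\Omega)$. Moreover $\mu(G_0^*DP_{j\theta}I_j)=\mu(G_j^*DI_j)$, since $G_ju=Q^*_{j\theta}G_0u$. By \eqref{e3.6} and It\^o's isometry,
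\begin{equation}\label{e3.10}
\E|\mu(G_0^*Dg_t)|^2\le\eps^2\cE(P_tg)+\vs^2\sum_j\int_{j\theta}^{s_j}\E\big|\mu\big(G_j^*D(v_{j,r}\circ\varphi_{j\theta,r})\big)\big|^2dr .
\end{equation}
By Lemma \ref{l3.3} and the Cauchy--Schwarz inequality, the integrand is at most
\begin{equation}\label{e3.11}
144\,\kappa\Big(\sum_{k\ge j}\eps_k\Big)\sum_{k\ge j}\eps_k\,\E\,\cD_{(k+3)\theta}(v_{j,r}).
\end{equation}

Next we bound the energy dissipated by the fields $v_{j,r}$ by that dissipated by $h_j$. Apply the nonnegative quadratic form $d$ to \eqref{e3.9}. By It\^o's isometry and $\sigma\ge I$,
$$
\E\,d(h_j\circ\varphi_{s,s_j})\ge\int_{\max(s,j\theta)}^{s_j}\E\,d(v_{j,r}\circ\varphi_{s,r})\,dr .
$$
Integrating over $s\in[s_j-T-\theta,s_j]$ and using \eqref{e3.1}, we find
$$
\int_{j\theta}^{s_j}\E\,\cD_T(v_{j,r})\,dr\le\E\,\cD_{T+\theta}(h_j)=\E\,\cD_{T+\theta}(g_{t-s_j}).
$$
Here $t-s_j=(t-(j+1)\theta)^+$. By \eqref{e3.7}, the integral of the right side over $t>j\theta$ is at most $2\lambda(T+2\theta)$. For $T=(k+3)\theta$ this equals $2\eta(k+5)$.

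We now integrate \eqref{e3.10} over $t$, using \eqref{e3.2} for its first term and \eqref{e3.11} for the others. The result is
$$
\int_0^\infty\E|\mu(G_0^*Dg_t)|^2dt\le\eps^2\big(1+288\,\kappa\vs^2\eta\,c(\eta)\big),
$$
where
$$
c(\eta):=\sum_{j\ge0}\Big(\sum_{k\ge j}e^{-\eta k/8}\Big)\Big(\sum_{k\ge j}(k+5)e^{-\eta k/8}\Big)<\infty .
$$
Together with \eqref{e3.8} this gives $\eps^2\ge[4\vs^2(1+36\,c(\eta))]^{-1}$. $\Box$\medskip

The second result of this section does not require $(R_\kappa)$.

\begin{Proposition}\label{p3.4}
Let $\sigma=I$ and $\tau>0$. There is $T=T(a,\tau)<\infty$ with the following property. If $\Var_\mu(P_t\ell_u)\le2\tau e^{-t/\tau}$ for all $t\le T$ and $|u|\le1$, then $C_P(\mu)\le312\,\tau$.
\end{Proposition}

\noindent{\bf Proof}. Put $z:=1/(8\tau)$ and choose $T$ such that $3e^{-T/(2\tau)}<2a/(z+2a)$. Suppose that $\lambda\tau<1/312$. The quadratic form $q:=\cE-\lambda\Var_\mu$ satisfies $0\le q\le\cE$. For a test function $h$ and $\ell=\ell_u$ with $|u|=1$,
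\begin{gather*}
\<\mu(Dh),u\>=q(h,\ell)+\lambda\Cov_\mu(h,\ell),\\
\frac d{ds}\big[e^{\lambda s}\Cov_\mu(P_sh,P_s\ell)\big]=-e^{\lambda s}q(P_sh,P_s\ell).
\end{gather*}
We have $\cE(P_s\ell)\le1$ for all $s$, and $\cE(P_s\ell)\le\tau^{-1}\Var_\mu(P_{s-\tau}\ell)$ for $s\ge\tau$ by \eqref{e3.2}. So $\cE(P_s\ell)\le6e^{-s/\tau}$ on $[0,T]$. Integrate the second identity over $[0,T]$, apply the Cauchy--Schwarz inequality to $q$, and maximize over $u$. As $\lambda\tau\le1/4$, this gives
$$
|\mu(Dh)|\le q(h)^{\frac12}+\sqrt6\,\lambda\int_0^\infty e^{-\frac s{4\tau}}q(P_sh)^{\frac12}ds+\lambda\sqrt{2\tau}\,e^{-\frac T{4\tau}}\Var_\mu(h)^{\frac12}.
$$
Let $\Var_\mu(g)=1$ and take $h=g_t=g\circ\varphi_t$. Put $m(t):=\E|\mu(Dg_t)|^2$ and $y(t):=\E\,q(g_t)$. Both functions are bounded. By Jensen's inequality $\E\,q(P_sg_t)\le y(t+s)$, so
$$
m(t)\le3y(t)+72\lambda^2\tau\int_0^\infty e^{-s/(4\tau)}y(t+s)\,ds+6\lambda^2\tau e^{-T/(2\tau)}.
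$$
For the Laplace transforms $\hat m,\hat y$ at $z$ this yields
$$
\hat m\le39\,\hat y+3e^{-T/(2\tau)}.
$$
On the other hand, \eqref{e3.1} and \eqref{e3.3} give $y(t)\le q(g)-\lambda(1-e^{-2at})+\lambda\int_0^tm\,ds$. Hence
$$
z\hat y\le q(g)-\frac{2a\lambda}{z+2a}+\lambda\hat m .
$$
Since $39\lambda\le z$, we conclude that $2a/(z+2a)\le q(g)/\lambda+3e^{-T/(2\tau)}$. By the definition of $\lambda$, $q(g)$ can be made arbitrarily small. This contradicts the choice of $T$. $\Box$

\section{Proofs and consequences of Theorems \ref{tA} and \ref{tB}}

We use the equations of Proposition \ref{p2.1}. Their Poincar\'e inequalities and the second estimate in \eqref{e3.2} pass to the limit, so
\begin{equation}\label{e4.1}
\max(C_P(\mu),\trel)\le\liminf_{k\to\infty}C_P(\mu_k).
\end{equation}
Also $\|\Cov\mu_k\|\to\|\Cov\mu\|$. The bound $\Var_{\mu_k}(P^k_t\ell_u)\ge\Var_{\mu_k}(\ell_u)-\vs^2t|u|^2$ passes to the limit as well, which justifies the second inequality in \eqref{e1.2}.\medskip

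\noindent{\bf Proof of Theorem \ref{tA}}. For the $k$-th equation we have $R_t^*u=\mu_k(DP^k_t\ell_u)$. So by \eqref{e3.2},
\begin{equation}\label{e4.2}
|R_t^*u|^2\le t^{-1}\Var_{\mu_k}(\ell_u).
\end{equation}
Hence $\eps(\theta)^2\le4(\|\Cov\mu_k\|/\theta)^{1/2}$ for all $\theta>0$. Propositions \ref{p2.1}(ii) and \ref{p3.1} now give
\begin{equation}\label{e4.3}
C_P(\mu_k)\le16\,\eta^{-1}\eps_0^{-4}\,\|\Cov\mu_k\| ,
\end{equation}
and we conclude by \eqref{e4.1}. $\Box$\medskip

\noindent{\bf Proof of Theorem \ref{tB}}. The time $T$ of Proposition \ref{p3.4} does not depend on $k$. By \eqref{e1.5} and the uniform convergence in Proposition \ref{p2.1}(i), the hypothesis of Proposition \ref{p3.4} holds for all large $k$. Now apply \eqref{e4.1}. $\Box$\medskip

\noindent{\bf Proof of Corollary \ref{c1}}. Let $K:=\|\Cov\mu\|$. For $u\in H$, \eqref{e2.4} and the Gaussian bound for the heat kernel give
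$$
\cE(P^k_s\ell_u)^{1/2}\le\big|T_s[u]\big|+\gamma_k|u|\le s^{-1/4}\|u\|_{L^1}+\gamma_k|u| .
$$
Insert this into
$$
\Var_{\mu_k}(\ell_u)\le C_P(\mu_k)\,\cE(P^k_K\ell_u)+\vs^2\int_0^K\cE(P^k_s\ell_u)\,ds ,
$$
and let $k\to\infty$. By \eqref{e4.3} we obtain $V\le C\sqrt K$. With \eqref{e1.2}, this proves the lower bounds.

For the upper bounds fix $t,M>0$ and put $\hat R:=\mu_k(\E\hat J_t)$. By \eqref{e2.4}, $\|\hat R-R_t\pi^k\|\to0$ as $k\to\infty$. Cut the interval into consecutive pieces $I_i$ of length $M\sqrt t$, the last one possibly shorter. Let $I_i^+$ be the union of $I_i$ and its neighbours. If $u$ is supported in $I_i$, then $\Var_\mu(\ell_u)\le VM\sqrt t\,|u|^2$. So by \eqref{e4.2},
$$
|\hat R^*u|^2\le\big(MV/\sqrt t+o(1)\big)|u|^2
$$
uniformly in such $u$. Each point lies in at most three of the $I_i^+$, so $\sum_i1_{I_i^+}\hat R^*1_{I_i}$ has norm at most $(3MV/\sqrt t)^{1/2}+o(1)$. The rest of $\hat R^*$ is dominated by the heat kernel restricted to distances at least $M\sqrt t$. Its norm is at most $2e^{-M^2/4}$. Consequently
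$$
\limsup_{k\to\infty}\|R_t\|\le\psi(V/\sqrt t),\qquad\psi(r):=\inf_{M>0}\big(\sqrt{3Mr}+2e^{-M^2/4}\big).
$$
The function $\psi$ is bounded and tends to $0$ as $r\to0$. Let $\theta>0$ be a limit point of the sequence $\eta C_P(\mu_k)$, which is bounded above and away from zero. By Proposition \ref{p3.1} and Fatou's lemma,
$$
\eps_0^2\le2\int_0^1\psi\big(V/\sqrt{\theta s}\big)\,ds .
$$
This forces $\theta\le CV^2$. The upper bounds follow from \eqref{e4.1} and \eqref{e1.2}. $\Box$\medskip

\noindent{\bf Proof of Corollary \ref{c2}}. For a regular equation the Harnack inequality \cite[Proposition 3.1(ii)]{DRW}, with exponent $2$, gives
$$
(P_t^k|h|(x))^2\le P^k_th^2(y)\,e^{|x-y|^2/t}
$$
for bounded measurable $h$. Divide by the exponential, integrate in $y$ and use Jensen's inequality:
$$
|P^k_th(x)|^2\le\mu_k(h^2)\exp\Big[\frac1t\int|x-y|^2\mu_k(dy)\Big].
$$
Take $h=P_t^kg-\mu_k(g)$ with $g$ Lipschitz and $|g|\le1$. Apply \eqref{e3.2} and \eqref{e4.3}, and pass to the limit by Proposition \ref{p2.1}(i). Such functions $g$ determine the total variation distance, so the bound extends to Borel $g$. $\Box$

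\section{Equations satisfying (H4)}

\begin{Proposition}\label{p5.1}
Assume (H1)--(H3) and $B:=\sup_{\alpha<\alpha_0}\E|F_\alpha(X_\alpha(0))|^2<\infty$ for some $\alpha_0>0$. Then (H4) holds.
\end{Proposition}

\noindent{\bf Proof}. Since $F_\alpha(x)\in F(x+\alpha F_\alpha(x))$, dissipativity gives the classical estimate
$$
\<F_\alpha(x)-F_\beta(y),x-y\>\le(\alpha+\beta)|F_\alpha(x)|\,|F_\beta(y)| .
$$
The difference $X_\alpha-X_\beta$ solves an equation without noise. Its energy inequality and stationarity yield $a\,\E|X_\alpha(0)-X_\beta(0)|^2\le(\alpha+\beta)B$. $\Box$\medskip

For self-adjoint $A$, condition (5.4) of \cite{DRW} implies $B<\infty$. In that case $\mu$ is the unique infinitesimally invariant measure given by \cite[Theorem 5.2]{DRW}.

\begin{Example}\em
Let $H=L^2((0,l);\R^N)$ and $A=\partial_\xi^2+c\,\partial_\xi$ with Dirichlet boundary conditions, $c\in\R$. Let $\sigma$ be any operator with $I\le\sigma\le\vs I$. The eigenfunctions $e^{-c\xi/2}\sin(k\pi\xi/l)$ provide the spaces $H_n$, and (H1), (H2), (H5)(i) hold with $a=\pi^2/l^2$.

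Let $f$ be $m$-dissipative, everywhere defined and of polynomial growth, and suppose it satisfies \eqref{e1.3}. Let $Z$ be the stationary solution for $F=0$, a Gaussian field with bounded variance. Kato's inequality gives
$$
[X_\alpha(0)-Z(0)]\le\int_0^\infty T_s[f_\alpha(Z(-s))]\,ds .
$$
The $f_\alpha$ have a common polynomial bound, and $T_s$ decays exponentially in each $L^p$, $2\le p<\infty$. So all moments of $\|X_\alpha(0)\|_{L^p}$ are bounded uniformly in $\alpha$, and Proposition \ref{p5.1} applies.

Hence Theorem \ref{tA} holds, with a constant independent of $l$ and $c$. For $N=1$ the constant depends only on $\vs$, and the class contains the discontinuous reaction terms of \cite[Example 5.3]{DRW}. For $N=2$ it contains the non-gradient Ginzburg--Landau term $f(y)=-(1+i\beta)|y|^2y$ on $\mathbb C$ with $|\beta|<\sqrt3$. Indeed, in the radial frame the symmetric part of $-Df(y)$ is $|y|^2\left(\begin{smallmatrix}3&\beta\\ \beta&1\end{smallmatrix}\right)$, and \eqref{e1.3} follows by integration along segments.

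For comparison, dissipativity alone gives $C_P(\mu)\le\vs^2l^2/(2\pi^2)$, whatever $f$ is. For $c=0$, Corollary \ref{c1} replaces $l^2$ by the true order $V^2$.
\end{Example}

\begin{Example}\em
Let $\mathcal O$ be a finite set with counting measure, for instance a box in $\mathbb Z^d$. Let $A+aI$ generate a doubly substochastic Markov chain, not necessarily symmetric, and take $\sigma$ and $f$ as above. The same argument gives (H4). So \eqref{e1.4} holds for these lattice systems, uniformly in $\mathcal O$, in the jump rates and in the mass $a>0$.
\end{Example}

\end{document}
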